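\documentclass{amsart}
\usepackage{amssymb}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{Keen Weakly Reducible Bridge Spheres from Two Twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A keen weakly reducible bridge sphere is one with exactly one pair of disjoint compressing disks on its two sides. Pongtanapaisan and Rodman showed that for each $b\geq 4$, infinitely many links have a $b$-bridge sphere of this kind. We give a short, elementary proof of their theorem. The links are explicit: we twist the upper tangle along one circle and the lower tangle along a second circle that crosses the first twice.
\end{abstract}

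\maketitle

\section{Introduction}

Let a 2-sphere $\Sigma$ divide $S^3$ into balls $V_+$ and $V_-$, and let $L$ be a link that meets them in trivial tangles $\alpha_+$ and $\alpha_-$ of $b$ arcs each. Then $\Sigma_L=\Sigma\setminus L$ is a \textit{$b$-bridge sphere} for $L$. A \textit{weak reducing pair} consists of two disjoint compressing disks for $\Sigma_L$, one in $V_+\setminus\alpha_+$ and one in $V_-\setminus\alpha_-$. The bridge sphere is \textit{keen weakly reducible} if it has exactly one such pair, up to isotopy of the disks. One reason to look for these spheres is that they are not topologically minimal in Bachman's sense \cite{Bac}.

Keen weakly reducible Heegaard surfaces have been constructed by E \cite{E} and by E and Zhang \cite{EZ}, among others. For bridge spheres, Pongtanapaisan and Rodman \cite{PR} proved the theorem below. They use highly twisted plats, carry the train tracks of Johnson and Moriah \cite{JM} through every level of the plat, and analyze the resulting configurations case by case. Ido, Jang and Kobayashi \cite{IJK} later constructed keen bridge splittings of prescribed genus, bridge number and distance. Their result includes keen weakly reducible $b$-bridge spheres for $b\geq4$, and they show that there are none for $b=3$. Their method uses subsurface projections, together with gluing maps that move a given curve far from a disk set in the curve complex.

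The purpose of this paper is to prove the theorem without train tracks or curve complexes.

\begin{thm}\label{thm:main}
For each $b\geq 4$, infinitely many distinct links admit a keen weakly reducible $b$-bridge sphere. These links can be taken to be nonsplit and to have $b$ components, so that their bridge number is $b$.
\end{thm}

Here is the idea. Two circles $c_+$ and $c_-$ cut $\Sigma$ into four quadrants. The intended weak reducing pair cuts off twice-punctured disks $X$ and $Y$, and each quadrant contains a puncture outside them. Given a second weak reducing pair, each puncture outside $X\cup Y$ could be joined to $X$ or to $Y$ without crossing that pair. Twisting along $c_+$ forces the punctures that reach $X$ to lie on one side of $c_+$, and twisting along $c_-$ forces those that reach $Y$ to lie on one side of $c_-$. This leaves one quadrant unaccounted for.

Several ingredients come from earlier work. Setting one bridge or handle aside, and using an outermost subdisk to compress what remains, is a step in \cite[Section 4.1]{IJK} and in \cite{EZ}. Twisting a splitting along a curve to force disks to intersect goes back to Casson and Gordon; see \cite{MS}. The last paragraph of the proof of Lemma \ref{lem:spiral} is the argument behind the 2-connected condition of Jang, Kobayashi, Ozawa and Takao \cite{JKOT}, which refines Takao's criterion \cite{Tak}. What we add is the pair of crossing circles and the count of quadrants, which allow a single spiral on each side to do all the work. Beyond cut-and-paste arguments, the proof needs only the irreducibility of handlebodies and the bigon criterion.

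In Section \ref{sec:setting}, we construct the links and show that there are infinitely many. In Section \ref{sec:spirals}, we prove that their bridge spheres are keen weakly reducible. In Section \ref{sec:minimal}, we recall the consequence for topological minimality.

\section{Setting}\label{sec:setting}

Curves and arcs are embedded. They avoid the punctures, except that an arc may end at punctures. Intersections are counted in general position, and isotopies of $\Sigma$ fix the punctures.

\subsection{Shadows and Caps}

Take disjoint arcs in the boundary $\Sigma$ of a ball $V$ and push their interiors into $V$. The result is a trivial tangle $\alpha$, and the original arcs are its \textit{shadows}. Disjoint closed regular neighborhoods $U_j\subset\Sigma$ of the shadows are called \textit{shadow disks}. The curves $\partial U_j$ bound disjoint disks $C_j\subset V\setminus\alpha$, called \textit{caps}, such that $U_j\cup C_j$ bounds a ball $B_j$ meeting $\alpha$ in a single arc $\alpha^j$.

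A \textit{compressing curve} for $\alpha$ is a closed curve in $\Sigma$ that bounds a disk in $V\setminus\alpha$ and has endpoints of $\alpha$ on both sides. Each side then contains an even number of endpoints, so these curves are exactly the boundaries of compressing disks. The exterior of $\alpha$ is a handlebody and hence irreducible, so a compressing disk is determined up to isotopy by the isotopy class of its boundary. We therefore work with curves.

\subsection{The Links $L_{b,n}$}\label{sec:links}

Fix $b\geq4$ and $n\geq3$, and put $k=b-1$. Let $c_+$ and $c_-$ be circles in $\Sigma$ that cross at two points. They divide $\Sigma$ into four \textit{quadrants}. Choose a set $P$ consisting of $b-2$ pairs of points so that
\begin{enumerate}
\item the two points of each pair lie in opposite quadrants, and
\item every quadrant contains a point of $P$.
\end{enumerate}
This is possible because $b\geq4$. Next choose disjoint short arcs $x$ and $y$ missing $P$, where $x$ crosses $c_-$ once and misses $c_+$, while $y$ crosses $c_+$ once and misses $c_-$. See Figure \ref{fig}. The $2b$ punctures are the points of $P\cup\partial x\cup\partial y$.

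Set $s_0=y$. Join the pairs in $P$ by disjoint arcs $s_1,\dots,s_{k-1}$ that miss $x\cup y$ and cross $c_+$ once each. These can be drawn one at a time, since the arcs already drawn disconnect neither side of $c_+$. Let $A$ be a thin annular neighborhood of $c_+$ missing $x$ and the punctures. After renumbering $s_1,\dots,s_{k-1}$, we can choose coordinates in which
\[
A=(\R/\Z)\times[0,n],\qquad s_j\cap A=\{-j/k\}\times[0,n].
\]
Let $\tau$ be the map $(\theta,t)\mapsto(\theta+t,t)$ on $A$ and the identity elsewhere. This is the $n$th power of a Dehn twist about $c_+$. Define $\alpha_+\subset V_+$ to be the trivial tangle with shadows
\[
x,\ \tau(s_0),\ \dots,\ \tau(s_{k-1}).
\]
Define $\alpha_-\subset V_-$ by the same recipe, exchanging $c_+$ with $c_-$ and $x$ with $y$. Finally, let $L_{b,n}=\alpha_+\cup\alpha_-$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.9,font=\small]
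\draw[gray] (-2.4,0)--(2.6,0) node[right,black]{$c_+$};
\draw[gray] (0,-2.2)--(0,2.5) node[above,black]{$c_-$};
\draw[very thick] (2,-.4)--(2,.4) node[above]{$y$};
\draw[very thick] (-.4,2)--(.4,2) node[right]{$x$};
\draw[dashed] (1,1) .. controls (1,-.4) and (.4,-1) .. (-1,-1);
\draw[dashed,rounded corners=9pt] (-1,1)--(-1.7,1)--(-1.7,-1.7)--(1,-1.7)--(1,-1);
\node at (.6,.45) {$s_1$};
\node at (-2.05,.45) {$s_2$};
\foreach \px/\py in {1/1,-1/1,-1/-1,1/-1,2/0.4,2/-0.4,0.4/2,-0.4/2}
  \fill (\px,\py) circle (2.2pt);
\begin{scope}[shift={(5,-2.1)},x=2.4cm,y=1.45cm]
\fill[gray!25] (0,{2/3})--(1,{5/3})--(1,2)--(0,1)--cycle;
\draw (0,0) rectangle (1,3);
\draw[very thick] (0,0)--(0,3) (1,0)--(1,3);
\foreach \m in {0,...,6}
  \draw (0,{\m/3})--(1,{1+\m/3}) node[right]{$r_{\m}$};
\draw[dashed] (.5,0) .. controls (.2,1) and (.8,2) .. (.5,3) node[above]{$g$};
\node[left] at (0,.4) {$y$};
\node[right] at (1,.4) {$y$};
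\end{scope}
\end{tikzpicture}
\caption{The case $b=4$, $n=3$. Left: the sphere before twisting, with $c_+$ and $c_-$ meeting again at infinity. Right: the annulus $A$ after twisting, cut along $y$. The parallelogram $R_2$ of Lemma \ref{lem:spiral} is shaded.}
\label{fig}
\end{figure}

\begin{prop}\label{prop:links}
The link $L_{b,n}$ is nonsplit and has $b$ components. For fixed $b$, these links represent infinitely many link types.
\end{prop}

\begin{proof}
The two tangles pair the punctures in the same way. So there is a component $K_x$ through $\partial x$, a component $K_y$ through $\partial y$, and a component $K_j$ through $\partial s_j$ for $1\leq j\leq b-2$.

Delete every component except $K_y$ and $K_j$. The lower tangle has $y$ as one shadow. Its other shadow is now isotopic to $s_j$, since only two punctures remain in the disk $\Sigma\setminus y$. The upper tangle has shadows $\tau(y)$ and $\tau(s_j)$. Thus $K_y\cup K_j$ is obtained from the unlink by putting $n$ full twists in two strands, one from each component, and it has linking number $\pm n$. The same holds for $K_x\cup K_j$. It follows that $L_{b,n}$ is nonsplit. A link has only finitely many pairwise linking numbers, so each link type occurs for only finitely many $n$.
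\end{proof}

\subsection{Tight Position}

Let $U\subset\Sigma$ be a union of disjoint twice-punctured disks. In this subsection, each of $\gamma$ and $\delta$ is either an arc joining two punctures or a union of disjoint essential curves.

\begin{defn}
A \textit{bigon} of $\gamma$ is an unpunctured disk bounded by a subarc of $\gamma$ and a subarc of $\partial U$. We call $\gamma$ \textit{tight} with respect to $U$ if it has no bigon and no closed component inside $U$.
\end{defn}

Every bigon contains an innermost one, whose interior misses $\gamma\cup\partial U$. We use the following standard fact.

\begin{lem}\label{lem:tight}
An isotopy of $\Sigma$ carries $\delta$ to a tight position. If $\gamma$ is tight and is held fixed, this can be done without increasing $|\gamma\cap\delta|$.
\end{lem}

\begin{proof}
Push $\delta$ across innermost bigons until none remain; each push lowers $|\delta\cap\partial U|$. Then push each closed component inside $U$, outermost first, across the annulus between it and $\partial U$. In either kind of region, an arc of $\gamma$ with both ends on $\partial U$ would give a bigon of $\gamma$. So each arc of $\gamma$ in the region has at least as many ends on $\delta$ as on $\partial U$, and the push does not increase $|\gamma\cap\delta|$.
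\end{proof}

\section{How Compressing Disks Meet Spirals}\label{sec:spirals}

We begin with the usual outermost disk argument, in a form that we will apply twice. A \textit{chord} of a disk is a properly embedded arc.

\begin{lem}\label{lem:wave}
Let $U$ be the union of some of the shadow disks of a trivial tangle $\alpha$. Let $\ell$ be a compressing curve for $\alpha$ that is tight with respect to $U$ and meets $U$. Then for some $U_i\subset U$, the tangle $\alpha\setminus\alpha^i$ has a compressing curve made of a chord of $U_i$ and a subarc of $\ell$ whose interior misses $U$.
\end{lem}

\begin{proof}
Let $D$ be a compressing disk bounded by $\ell$. By swapping innermost disks, arrange that $D$ meets the caps over $U$ only in arcs. There is at least one arc, because $\ell$ meets $U$ and does not lie inside it. An outermost arc $a\subset C_i$ cuts off a subdisk $D'$ of $D$ with $\partial D'=a\cup w$, where $w\subset\ell$.

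Suppose that $D'\subset B_i$. Since $D'$ misses $\alpha^i$, both punctures of $U_i$ lie on one side of $w$, and the other side is a bigon. This contradicts tightness. Hence $D'$ lies outside $B_i$, and the interior of $w$ misses $U$. By tightness again, both disks into which $w$ cuts $\Sigma\setminus\operatorname{int}U_i$ contain punctures.

Join the ends of $w$ by a chord $v$ of $U_i$. The loop $a\cup v$ bounds a disk in $B_i$. Its union with $D'$ is a disk that misses $\alpha\setminus\alpha^i$ and has boundary $v\cup w$, so $v\cup w$ is the required curve.
\end{proof}

Now return to $L_{b,n}$. Let $\beta_+$ be the tangle obtained from $\alpha_+$ by deleting the arc with shadow $x$. In the next lemma, the endpoints of $x$ are not regarded as punctures.

\begin{lem}\label{lem:spiral}
Let $g$ be an arc that misses $y$ and joins two points of $P$ on opposite sides of $c_+$. Then $g$ meets every compressing curve $\ell$ for $\beta_+$ at least twice.
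\end{lem}

\begin{proof}
The shadows of $\beta_+$ are the arcs $u_j=\tau(s_j)$, which we index modulo $k$. Cut $A$ along $y$ to obtain the rectangle $[0,1]\times[0,n]$. In it, $u_j$ appears as the segments $t-\theta=m/k$ with $m\equiv j \pmod k$. For $0\leq m\leq(n-1)k$, the segment $r_m=\{t-\theta=m/k\}$ runs from one copy of $y$ to the other. For $0\leq m<(n-1)k$, let $R_m$ be the parallelogram between $r_m$ and $r_{m+1}$; see Figure \ref{fig}. Choose shadow disks $U_j\supset u_j$ so thin that $R_m$ meets only $U_m$ and $U_{m+1}$, and let $U$ be their union.

The arc $y$ is tight with respect to $U$. Indeed, $y\setminus A$ lies in $u_0$, and $\partial U$ cuts $y$ into two segments ending at punctures, chords separating the punctures of some $U_j$, and arcs running from some $U_j$ to $U_{j+1}$. None of these can be a side of an innermost bigon. By Lemma \ref{lem:tight}, we can make $g$ tight while keeping it disjoint from $y$. We carry $\ell$ along during this isotopy, so that $|g\cap\ell|$ is unchanged. By the same lemma, we can then make $\ell$ tight without increasing $|g\cap\ell|$.

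Since $g$ misses $y$, it crosses the rectangle from bottom to top. So for each $R_m$, there is a subarc $g_m\subset R_m$ of $g$ running from $r_m$ to $r_{m+1}$.

If $\ell$ misses $U$, then it has shadow disks on both sides, so it separates $U_j$ from $U_{j+1}$ for some $j$. It therefore meets $g_m$ whenever $m\equiv j$. If $\ell$ meets $U$, let $\ell'\subset\ell\cup U_i$ be the curve given by Lemma \ref{lem:wave}. It misses $U_{i+1},\dots,U_{i+k-1}$ and has at least one of them on each side. Hence it separates $U_j$ from $U_{j+1}$ for some $j$ with $j,j+1\not\equiv i$. For $m\equiv j$, the arc $g_m$ meets $\ell'$ and misses $U_i$, so again it meets $\ell$. In either case, $\ell$ meets $n-1\geq2$ disjoint subarcs of $g$.
\end{proof}

Let $X$ and $Y$ be disjoint closed regular neighborhoods of $x$ and $y$. Let $F=\Sigma\setminus\operatorname{int}(X\cup Y)$, an annulus containing $P$.

\begin{lem}\label{lem:side}
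Let $d$ be a compressing curve for $\alpha_+$ that is tight with respect to $X$ and not isotopic to $\partial X$. Then
\begin{enumerate}
\item $d$ meets $Y$, and
\item the points of $P$ that can be joined to $\partial X$ by paths in $F\setminus d$ all lie on one side of $c_+$.
\end{enumerate}
The same holds with $\alpha_+,c_+,X,Y$ replaced by $\alpha_-,c_-,Y,X$.
\end{lem}

\begin{proof}
There is a compressing curve $\ell$ for $\beta_+$ that lies in $d$, apart from at most one chord of $X$. If $d$ meets $X$, this is Lemma \ref{lem:wave} with $U=X$. If not, take $\ell=d$; the side of $d$ containing $X$ has a further puncture because $d$ is not parallel to $\partial X$.

If $d$ missed $Y$, so would $\ell$. Any two points of $P$ could then be joined in the disk $\Sigma\setminus Y$ by an arc meeting $\ell$ at most once, contrary to Lemma \ref{lem:spiral}. This proves (1).

Suppose that two points of $P$ are joined to $\partial X$ by paths in $F\setminus d$, which we may take to avoid the other punctures. Connect these paths inside $X$, crossing the chord at most once, and delete any loops. The resulting arc misses $y$ and meets $\ell$ at most once. By Lemma \ref{lem:spiral}, its endpoints lie on the same side of $c_+$. This proves (2). The last assertion follows from the symmetry of the construction.
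\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:links}, it suffices to show that the bridge sphere of $L_{b,n}$ is keen weakly reducible. The curves $\partial X$ and $\partial Y$ bound caps on opposite sides, and these form a weak reducing pair.

Let $d$ and $e$ be disjoint compressing curves for $\alpha_+$ and $\alpha_-$, and make $d\cup e$ tight with respect to $X\cup Y$. Suppose that they give a different pair. By symmetry, we may assume that $d$ is not isotopic to $\partial X$. By Lemma \ref{lem:side}(1) and tightness, $d$ crosses $\partial Y$. The bigon criterion \cite[Proposition 1.7]{FM} says that two curves with no bigon have the fewest intersections possible in their isotopy classes. Since $e$ misses $d$, it follows that $e$ is not isotopic to $\partial Y$. Thus Lemma \ref{lem:side} applies to $e$ as well, and $e$ crosses $\partial X$.

Consequently $(d\cup e)\cap F$ consists of disjoint arcs with their ends on $\partial F$. Every component of their complement in $F$ meets $\partial F$, so every point of $P$ can be joined to $\partial X$ or to $\partial Y$ in $F\setminus(d\cup e)$. By Lemma \ref{lem:side}(2), one side of $c_+$ contains no point that can be joined to $\partial X$, and one side of $c_-$ contains no point that can be joined to $\partial Y$. These two sides intersect in a quadrant containing no point of $P$, contradicting the choice of $P$.
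\end{proof}

\section{Failure of Topological Minimality}\label{sec:minimal}

The \textit{disk complex} of a bridge sphere has a vertex for each isotopy class of compressing disks, and a simplex for each set of classes with disjoint representatives. The sphere is \textit{topologically minimal} if this complex is empty or not contractible. We close by applying to our links the deduction made in \cite[Section 5]{PR}.

\begin{cor}
For $b\geq4$ and $n\geq3$, the bridge sphere of $L_{b,n}$ is not topologically minimal.
\end{cor}

\begin{proof}
The compressing disks of a trivial tangle with at least two arcs span a contractible complex; this is derived in \cite[Section 5]{PR} from a criterion of Cho \cite{Cho}. The only simplex with vertices on both sides of the bridge sphere is the edge given by the unique weak reducing pair. Two contractible complexes joined by one edge form a contractible complex.
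\end{proof}

\end{document}
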